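\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\maj}{\operatorname{maj}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\pcl}[2]{\langle #1,#2\rangle}

\title[The Binomial Andrews--Gordon Identities]{A Solution of Stanton's Problem for the Binomial Andrews--Gordon Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11P84, 05A17, 05A19}

\begin{document}

\begin{abstract}
We find the partitions counted by Stanton's binomial extensions of the Andrews--Gordon and Bressoud identities, and we derive these extensions combinatorially from the classical partition theorems. This settles the part of Stanton's problem left open by Dousse, Jang and Jouhet \cite{DJJ}. The partitions are those of Gordon and Bressoud, weighed after $j$ applications of an operator due to Burge \cite{Bur-1}. One bijection treats odd and even moduli, the companion identities of Kur\c{s}ung\"oz type, and every permitted choice of factors on the sum side.
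\end{abstract}

\maketitle

\section{Introduction}

The Rogers--Ramanujan identities were extended to all odd moduli by Gordon \cite{Gor} and Andrews \cite{And}, and to all even moduli by Bressoud \cite{Bre-1,Bre-2}. Each extension has three sides: a multiple sum, an infinite product, and a family of partitions. Fix an integer $k\geq1$ throughout, and let $0\leq a\leq k$. Write $f_i$ for the multiplicity of $i$ in a partition $P$, and $|P|$ for the sum of the parts. Gordon's family $G_a$ consists of the partitions with $f_1\leq a$ and $f_i+f_{i+1}\leq k$ for all $i$. Bressoud's family $B_a\subseteq G_a$ is cut out by the further condition that
\[
 if_i+(i+1)f_{i+1}\equiv a\pmod 2\qquad\text{whenever } f_i+f_{i+1}=k.
\]
Requiring the opposite parity gives the family $K_a$ of Kur\c{s}ung\"oz \cite{Kur}.

In the usual $q$-series notation, put $\theta_m(b)=(q^b,q^{m-b},q^m;q^m)_\infty/(q)_\infty$, and for $b\in\Z$ let
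\[
 \Pi^G(b)=\theta_{2k+3}(b+1),\quad
 \Pi^B(b)=\theta_{2k+2}(b+1),\quad
 \Pi^K(b)=\frac{\Pi^B(b+1)+q\,\Pi^B(b-1)}{1+q}.
\]
The theorems of Gordon, Bressoud and Kur\c{s}ung\"oz, collected in \cite[\S1]{DJJ}, state that
\begin{equation}\label{eq:classical}
 \sum_{P\in X_a}q^{|P|}=\Pi^X(a)\qquad\text{for }X\in\{G,B,K\}\text{ and }0\leq a\leq k.
\end{equation}

Stanton \cite{Sta} discovered that certain extra factors in the corresponding multiple sums produce binomial coefficients on the product side. The factors are
\[
 \varphi_1=q^{-s_1},\qquad \varphi_i=q^{-s_i}(1+q^{s_{i-1}+s_i})\quad(2\leq i\leq k).
\]
Put $w_G(s)=1/(q)_s$, $w_B(s)=1/(q^2;q^2)_s$ and $w_K(s)=q^s/(q^2;q^2)_s$. For $J\subseteq[1,k]$ define
\[
 S^X_{a,J}=\sum_{s_1\geq\cdots\geq s_k\geq0}
 \frac{q^{s_1^2+\cdots+s_k^2+s_{a+1}+\cdots+s_k}\,w_X(s_k)}
 {(q)_{s_1-s_2}\cdots(q)_{s_{k-1}-s_k}}\prod_{i\in J}\varphi_i .
\]
The \emph{binomial identities} assert that, for every $j$-element subset $J$ of $[1,a]$,
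\begin{equation}\label{eq:binomial}
 S^X_{a,J}=\sum_{s=0}^{j}\binom js\,\Pi^X(a+j-2s).
\end{equation}
The cases $X=G,B$ are \cite[Thms. 3.1 and 4.1]{Sta}, and the case $X=K$ is due to Dousse, Jang and Jouhet \cite{DJJ}. (Both papers use the parameter $r=k-a$.) There are also \emph{non-binomial identities}, in which the product of the $\varphi_i$ is replaced by $q^{-s_1-\cdots-s_j}$ and the binomial coefficients are dropped.

The third side of \eqref{eq:binomial} has been missing. Stanton asked for partition-theoretic interpretations and combinatorial proofs of his identities; see \cite[Problem 1.13]{DJJ}. Dousse, Jang and Jouhet supplied them in the non-binomial case, taking the classical identities as given, and listed the binomial case as open \cite[\S8]{DJJ}.

We solve the binomial case. No new family of partitions is needed, only a different way of weighing the old ones. Given a partition $P$, mark one copy of its largest part. Then, for as long as possible, mark one copy of the largest part that is smaller by at least $2$ than the part last marked. Let $\partial P$ be obtained by subtracting $1$ from each marked part and discarding a zero if one appears. This operator is due to Burge \cite{Bur-1}. We set
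\[
 \rho_j(P)=|\partial^jP|.
\]
For $P=(5,4,2,2,1)$, say, we get $\partial P=(4,4,2,1,1)$ and $\partial^2P=(4,3,1,1,1)$, so $\rho_2(P)=10$.

\begin{thm}\label{thm:main}
Let $X\in\{G,B,K\}$, let $0\leq a\leq k$, and let $J$ be a $j$-element subset of $[1,\min(a+1,k)]$. Then
\[
 S^X_{a,J}=\sum_{P\in X_a}q^{\rho_j(P)}.
\]
\end{thm}

The proof is an explicit bijection between $X_a$ and the terms obtained by expanding $S^X_{a,J}$. The theorem explains why the sum depends on $J$ only through its size. It also explains the binomial coefficients: away from the boundary values of $a$, the operator $\partial$ splits $X_a$ into a copy of $X_{a+1}$ and a copy of $X_{a-1}$ (Proposition~\ref{prop:branch}). Iterating this splitting and applying \eqref{eq:classical} proves the binomial identities, in a range slightly larger than the one stated in \cite{Sta,DJJ}.

\begin{cor}\label{cor:binomial}
Identity \eqref{eq:binomial} holds for all $X$, $a$ and $J$ as in Theorem~\ref{thm:main}.
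\end{cor}

\begin{exmp}\label{exmp:intro}
Take $k=a=2$ and $J=\{1,2\}$. Then
\[
 S^G_{2,J}=\sum_{s_1\geq s_2\geq0}\frac{q^{s_1^2+s_2^2}(q^{-s_1-s_2}+1)}{(q)_{s_1-s_2}(q)_{s_2}}=4+3q+6q^2+\cdots.
\]
The thirteen partitions $P\in G_2$ with $\rho_2(P)\leq2$ appear in Figure~\ref{fig:table}.
\end{exmp}

\begin{figure}[ht]
\[
\begin{array}{c|l|l|c|l}
\rho_2(P)&P&\text{code}&T&R\\ \hline
0&\varnothing&\alpha\cdots&\varnothing&\varnothing\\
0&(1)&\beta\alpha\cdots&\{2\}&\varnothing\\
0&(2)&\alpha\beta\alpha\cdots&\varnothing&\pcl1{-1}\\
0&(1,1)&\beta\beta\alpha\cdots&\varnothing&\pcl2{-2}\\ \hline
1&(3)&\alpha\alpha\beta\alpha\cdots&\varnothing&\pcl10\\
1&(2,1)&\alpha\beta\beta\alpha\cdots&\varnothing&\pcl2{-1}\\
1&(3,1)&\beta\alpha\beta\alpha\cdots&\{2\}&\pcl10\\ \hline
2&(4)&\alpha\alpha\alpha\beta\alpha\cdots&\varnothing&\pcl11\\
2&(2,2)&\alpha\alpha\beta\beta\alpha\cdots&\varnothing&\pcl20\\
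2&(4,2)&\alpha\beta\alpha\beta\alpha\cdots&\varnothing&\pcl1{-1}\pcl1{-1}\\
2&(4,1,1)&\beta\beta\alpha\beta\alpha\cdots&\varnothing&\pcl1{-1}\pcl2{-2}\\
2&(4,1)&\beta\alpha\alpha\beta\alpha\cdots&\{2\}&\pcl11\\
2&(3,1,1)&\beta\alpha\beta\beta\alpha\cdots&\{2\}&\pcl20
\end{array}
\]
\caption{The bijection in Example~\ref{exmp:intro}. Codes are defined in \S\ref{sec:prelim}, and the terms $(T,R)$ of the sum in \S\ref{sec:conf}. Each code continues with the letter $\alpha$.}
\label{fig:table}
\end{figure}

Section~\ref{sec:burge} describes the action of $\partial$ on the three families and evaluates the right side of Theorem~\ref{thm:main} in terms of products. The bijection is constructed in Section~\ref{sec:sums}. In \S\ref{sec:remarks} we locate the non-binomial sums inside our model and obtain a polynomial refinement.

\subsection*{Related Work}

The case $J=\varnothing$ of Theorem~\ref{thm:main} is classical. Combinatorial treatments of it include Burge's words \cite{Bur-1,Bur-2}, their reading as lattice paths \cite{AB,Bre-3}, and Warnaar's particle motion \cite{War}. Particle motion was developed further in \cite{DJK,DJJ,DJ}, and lattice paths were applied to sums with modified linear terms by Berkovich and Paule \cite{BP}. We use the notation $\alpha,\beta,\partial$ of Irving, Ko\v{s}ir and Mastnak \cite{IKM}, whose main theorem gives $\rho_j$ a meaning in linear algebra (see \S\ref{sec:remarks}).

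The objects of Section~\ref{sec:sums} are a form of the rigged configurations of Kerov, Kirillov and Reshetikhin \cite{KKR}, and for $J=\varnothing$ our encoding of them by words is a version of their bijection for $\mathfrak{sl}_2$. The elementary move on configurations has the same shape as Schilling's crystal operator \cite{Sch}. What we add is the statistic $\rho_j$ and the exchange in Proposition~\ref{prop:exchange}, which trades one factor $\varphi_t$ for one letter of a word.

\section{The Burge Operator and the Product Sides}\label{sec:burge}

The facts in \S\ref{sec:prelim} and \S\ref{sec:branch} go back in substance to Burge \cite{Bur-1,Bur-2}; see also \cite{AB} and \cite[\S2]{IKM}. We prove them in the form that we need, with attention to the boundary case $a=k$.

\subsection{Preliminaries}\label{sec:prelim}

It is convenient to allow arbitrary finite multisets $Q$ of integers. Let $Q^{\downarrow}$ be obtained by marking parts from the top, as in the introduction, and subtracting $1$ from each marked part. Symmetrically, let $Q^{\uparrow}$ be obtained by marking from the bottom and adding $1$ to each marked part. Either marking selects a largest possible set of parts with pairwise differences at least $2$. We denote the size of such a set by $\mu(Q)$.

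\begin{lem}\label{lem:inverse}
The maps $Q\mapsto Q^\uparrow$ and $Q\mapsto Q^\downarrow$ are mutually inverse and preserve $\mu$.
\end{lem}

\begin{proof}
Let $i_1<\cdots<i_m$ be the parts of $Q$ marked from the bottom. The pairs $\{i_t,i_t+1\}$ are disjoint and contain all parts of $Q$. They also contain all parts of $Q^\uparrow$, and each $i_t+1$ occurs in $Q^\uparrow$. Marking $Q^\uparrow$ from the top therefore selects exactly $i_m+1,\ldots,i_1+1$. Thus $(Q^{\uparrow})^{\downarrow}=Q$ and $\mu(Q^\uparrow)=m$. The other composition is handled by negating all parts.
\end{proof}

For a partition $Q$, define the partitions $\alpha(Q)=Q^\uparrow$ and $\beta(Q)=(Q\cup\{0\})^\uparrow$. If $P$ is a partition, then $P^\downarrow$ is either $\partial P$ or $\partial P\cup\{0\}$. By Lemma~\ref{lem:inverse}, there is thus a unique way to write $P=\omega(Q)$ with $\omega\in\{\alpha,\beta\}$, and then $Q=\partial P$. We call $\omega$ the \emph{letter} of $P$. It equals $\beta$ precisely when a part $1$ is marked from the top. The definitions give
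\begin{equation}\label{eq:ones}
 f_1(\alpha(Q))=\max(f_1(Q)-1,0),\qquad f_1(\beta(Q))=f_1(Q)+1.
\end{equation}

\begin{defn}
The \emph{code} of $P$ is the infinite word $w=\omega_1\omega_2\cdots$ in which $\omega_n$ is the letter of $\partial^{n-1}P$. For a word $w$ with finitely many letters $\beta$, put
\[
 \Des(w)=\{n:\omega_n\omega_{n+1}=\beta\alpha\},\qquad
 \maj_j(w)=\sum_{n\in\Des(w)}\max(n-j,0).
\]
\end{defn}

We have $\partial^nP=\varnothing$ for large $n$, and the letter of $\varnothing$ is $\alpha$. So every code has finitely many letters $\beta$.

\begin{lem}\label{lem:maj}
If $P$ has code $w$, then $\mu(\partial^tP)=\#\{n\in\Des(w):n>t\}$ and $\rho_j(P)=\maj_j(w)$ for all $t,j\geq0$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:inverse} gives $\mu(\alpha(Q))=\mu(Q)$ and $\mu(\beta(Q))=\mu(Q\cup\{0\})$. When $Q\cup\{0\}$ is marked from the top, the part $0$ is marked if and only if no part $1$ is, that is, if and only if $Q$ has letter $\alpha$. Hence $\mu(P)-\mu(\partial P)$ is $1$ if $\omega_1\omega_2=\beta\alpha$ and $0$ otherwise. This proves the first formula. The second follows by summing over $t\geq j$, since $|P|-|\partial P|=\mu(P)$.
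\end{proof}

\subsection{The Branching Rule}\label{sec:branch}

The $i$th \emph{window} of a multiset is the pair of multiplicities $(f_i,f_{i+1})$. Its \emph{load} is $f_i+f_{i+1}$ and its \emph{mass} is $if_i+(i+1)f_{i+1}$. A window is \emph{full} if its load is $k$.

\begin{lem}\label{lem:windows}
Let $Q$ be a nonempty finite multiset of integers. Then $Q$ and $Q^\uparrow$ have the same maximum load $m$. Moreover, $Q$ has a window of load $m$ whose mass has a given parity if and only if $Q^\uparrow$ has one whose mass has the opposite parity.
\end{lem}

\begin{proof}
Let the $i$th window of $Q$ have maximum load $m$. If $f_i=0$, then $f_{i+2}=0$ by maximality, and the next window has the same load and mass. So we may assume that $f_i>0$. Then either $i$ or $i-1$ is marked from the bottom.

If $i$ is marked, the $i$th window of $Q^\uparrow$ is $(f_i-1,f_{i+1}+1)$. If $i-1$ is marked, maximality gives $f_{i+1}\geq f_{i-1}>0$. Then $i+1$ is marked too, and the $i$th window of $Q^\uparrow$ is $(f_i+1,f_{i+1}-1)$. In both cases the load is $m$ and the mass has changed by $1$. The mirror argument leads from $Q^\uparrow$ back to $Q$, and the lemma follows.
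\end{proof}

We now treat the three families together. A \emph{state} is a pair $\sigma=(a,E)$, where $-1\leq a\leq k$ and $E$ is a nonempty set of residues modulo $2$. Let $\cP(\sigma)$ be the set of partitions such that $f_1\leq a$, all loads are at most $k$, and the mass of every full window lies in $E$. It does not matter whether the window $i=0$ is included here, since $f_1=k$ forces $f_2=0$. Thus $\cP(-1,E)$ is empty, and
\[
 G_a=\cP(a,\Z/2\Z),\qquad B_a=\cP(a,\{a\}),\qquad K_a=\cP(a,\{a+1\}).
\]

If $k\notin E$, then $f_1=k$ is impossible, so $\cP(k,E)=\cP(k-1,E)$. We identify these two states. Every state then has a unique \emph{reduced} representative, meaning one with $a<k$ or $k\in E$. For reduced $\sigma=(a,E)$ with $a\geq0$, define
\[
 \sigma\alpha=(\min(a+1,k),\,E+1),\qquad \sigma\beta=(a-1,\,E+1).
\]

\begin{prop}\label{prop:branch}
Let $\sigma=(a,E)$ be reduced with $a\geq0$, and let $\omega\in\{\alpha,\beta\}$. For every partition $Q$, we have $\omega(Q)\in\cP(\sigma)$ if and only if $Q\in\cP(\sigma\omega)$.
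\end{prop}

\begin{proof}
For $\omega=\alpha$ this follows from \eqref{eq:ones} and Lemma~\ref{lem:windows}, because the bound on loads already implies $f_1(Q)\leq k$.

Let $\omega=\beta$ and $b=f_1(Q)$. By \eqref{eq:ones}, both conditions require $b\leq a-1$, which we now assume. By Lemma~\ref{lem:windows}, $\beta(Q)$ lies in $\cP(\sigma)$ if and only if $Q\cup\{0\}$ has all loads at most $k$ and all masses of full windows in $E+1$. The windows of $Q\cup\{0\}$ with $i\geq1$ are those of $Q$. The only others with positive load are $i=-1$ and $i=0$, with loads $1$ and $b+1\leq k$. If either is full, then $b=k-1$ and $a=k$, and its mass is $k-1$. This lies in $E+1$ because $\sigma$ is reduced. So these two windows impose no condition.
\end{proof}

Let $\cW(\sigma)$ be the set of infinite words $\omega_1\omega_2\cdots$ with finitely many letters $\beta$ for which the sequence $\sigma,\ \sigma\omega_1,\ \sigma\omega_1\omega_2,\ldots$ never reaches a state with $a=-1$.

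\begin{cor}\label{cor:words}
Taking codes is a bijection from $\cP(\sigma)$ to $\cW(\sigma)$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:branch}, the code of $P\in\cP(\sigma)$ lies in $\cW(\sigma)$. It determines $P$, since $P=\omega_1\cdots\omega_n(\varnothing)$ for large $n$. Conversely, let $w\in\cW(\sigma)$ have no letter $\beta$ after position $n$. The empty partition lies in $\cP(\sigma\omega_1\cdots\omega_n)$. So $\omega_1\cdots\omega_n(\varnothing)$ lies in $\cP(\sigma)$, and its code is $w$.
\end{proof}

\subsection{The Binomial Coefficients}

Put $F^X_j(a)=\sum_{P\in X_a}q^{\rho_j(P)}$ and $F^X_j(-1)=0$. These series are well defined because $\partial^j$ is $2^j$-to-one. Let $H^X_j(a)$ denote the right side of \eqref{eq:binomial}, for any integer $a$.

\begin{prop}\label{prop:products}
We have $F^X_j(a)=H^X_j(a)$ for $-1\leq a\leq k$ and $0\leq j\leq\min(a+1,k)$.
\end{prop}

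\begin{proof}
We use induction on $j$. For $j=0$ and $a\geq0$ the claim is \eqref{eq:classical}. For $j=0$ and $a=-1$ it follows from $\theta_m(0)=0$ and $q\,\theta_m(-1)=-\theta_m(1)$.

Let $j\geq1$. Since $\rho_j(\omega(Q))=\rho_{j-1}(Q)$, Proposition~\ref{prop:branch} and the equality $K_k=B_{k-1}$ give
\begin{gather*}
 F^X_j(a)=F^X_{j-1}(a+1)+F^X_{j-1}(a-1)\qquad(0\leq a<k),\\
 F^G_j(k)=F^G_{j-1}(k)+F^G_{j-1}(k-1),\qquad
 F^B_j(k)=2F^B_{j-1}(k-1),\\
 F^K_j(k)=F^B_j(k-1).
\end{gather*}
By Pascal's rule, the $H^X_j$ satisfy the first of these relations for every integer $a$. The symmetry $\theta_m(b)=\theta_m(m-b)$ gives
\[
 H^G_j(k+1)=H^G_j(k)\qquad\text{and}\qquad H^B_j(k+1)=H^B_j(k-1)
\]
for all $j$. Hence they also satisfy the next two relations, and
\[
 H^K_j(k)=\frac{H^B_j(k+1)+qH^B_j(k-1)}{1+q}=H^B_j(k-1).
\]
None of the four relations leaves the stated range of parameters, so the induction is complete.
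\end{proof}

Corollary~\ref{cor:binomial} will follow from Proposition~\ref{prop:products} once Theorem~\ref{thm:main} is proved.

\begin{rem}
For $X=G,B$ the same induction evaluates $F^X_j(a)$ for every $j\geq0$. One need only replace $\theta_m$ by the odd function of period $2m$ that agrees with it on $[0,m]$. This preserves the symmetry $b\mapsto m-b$ and makes $H^X_j(-1)$ vanish for all $j$.
\end{rem}

\section{Configurations and the Sum Sides}\label{sec:sums}

We now show that the terms of $S^X_{a,J}$ obey the branching rule of Proposition~\ref{prop:branch}. Each of the first $j$ branchings uses up one factor $\varphi_t$ and leaves the weight unchanged.

\subsection{Configurations}\label{sec:conf}

A \emph{particle} $\pcl hx$ has a \emph{size} $h\in[1,k]$ and a \emph{label} $x\in\Z$. A \emph{configuration} $R$ is a finite multiset of particles. If $s_i$ is the number of particles of size at least $i$, the \emph{weight} of $R$ is
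\[
 \wt(R)=s_1^2+\cdots+s_k^2+\sum_{\pcl hx\in R}x .
\]
We also use a \emph{dummy} $\pcl00$. It is regarded as present in every configuration, and adding or removing it has no effect.

Let $\sigma=(a,E)$ be a state with $a\geq0$, and let $J\subseteq[1,\min(a+1,k)]$. Since $\varphi_i=q^{-s_i}+q^{s_{i-1}}$ for $i\geq2$, a monomial of $\prod_{i\in J}\varphi_i$ is specified by the set $T\subseteq J\setminus\{1\}$ of indices at which $q^{s_{i-1}}$ is chosen. For $0\leq h\leq k$ put
\begin{equation}\label{eq:bounds}
 L_h(a,J,T)=\max(h-a,0)-\#\{i\in J\setminus T:i\leq h\}+\#\{i\in T:i\leq h+1\}.
\end{equation}
Then $L_0=0$ and
\begin{equation}\label{eq:top}
 L_k=k-a-|J|+2|T|.
\end{equation}

\begin{defn}\label{defn:conf}
Let $\cC(\sigma,J)$ be the set of pairs $(T,R)$, with $T\subseteq J\setminus\{1\}$ and $R$ a configuration, such that
\begin{enumerate}
\item every particle $\pcl hx$ of $R$ has $x\geq L_h(a,J,T)$, and
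\item every particle $\pcl kx$ of $R$ has $x+k+|J|\in E$.
\end{enumerate}
The weight of $(T,R)$ is $\wt(R)$. If $a=-1$, we take $\cC(\sigma,J)$ to be empty.
\end{defn}

This respects our identification of states. Indeed, passing from $a=k$ to $a=k-1$ raises $L_k$ by $1$ and changes nothing else. If $k\notin E$, the label thus excluded was already excluded by (2), in view of \eqref{eq:top}.

\begin{lem}\label{lem:gf}
If $\sigma$ is the state defining $X_a$, then $S^X_{a,J}=\sum_{(T,R)\in\cC(\sigma,J)}q^{\wt(R)}$.
\end{lem}

\begin{proof}
Fix $T$ and $s_1,\ldots,s_k$, and let $m_h=s_h-s_{h+1}$, where $s_{k+1}=0$. If every label equals its lower bound, the labels sum to
\[
 \sum_hL_hm_h=\sum_h(L_h-L_{h-1})s_h
 =s_{a+1}+\cdots+s_k-\sum_{i\in J\setminus T}s_i+\sum_{i\in T}s_{i-1}.
\]
For $h<k$, the excesses $x-L_h$ form an arbitrary multiset of $m_h$ nonnegative integers, and so contribute $1/(q)_{m_h}$. For $h=k$, condition (2) and \eqref{eq:top} say that the excesses are arbitrary, all even, or all odd, according as $X$ is $G$, $B$ or $K$. They contribute $w_X(s_k)$.
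\end{proof}

\subsection{Exchanging a Factor for a Letter}

To \emph{shrink} a particle $\pcl ix$ of a configuration, replace it by $\pcl{i-1}{x+1}$ and add $2$ to the label of every other particle of size at least $i$. For $i=1$ we do this only when $x=-1$, so that the particle becomes the dummy. Shrinking lowers $s_i$ by $1$ and fixes the other $s_h$. The weight is preserved, since
\[
 -(2s_i-1)+1+2(s_i-1)=0.
\]

\begin{prop}\label{prop:exchange}
Let $\sigma=(a,E)$ be reduced with $a\geq0$, and let $J\subseteq[1,\min(a+1,k)]$ be nonempty. Put $t=\max J$ and $J'=J\setminus\{t\}$. For $(T,R)\in\cC(\sigma,J)$, put $T'=T\setminus\{t\}$ and $d=2|T'|-|J'|$, and define a letter $\omega$ and a configuration $R'$ as follows.
\begin{enumerate}
\item[(a)] If $t\in T$, then $\omega=\beta$ and $R'=R$.
\item[(b)] If $t\notin T$ and $R$ contains a particle $\pcl i{d-1}$ with $t\leq i\leq a$, then $\omega=\beta$, and $R'$ is obtained by shrinking one such particle of least size.
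\item[(c)] Otherwise $\omega=\alpha$ and $R'=R$.
\end{enumerate}
Then $(T',R')\in\cC(\sigma\omega,J')$, and the resulting map
\[
 \cC(\sigma,J)\longrightarrow\cC(\sigma\alpha,J')\sqcup\cC(\sigma\beta,J')
\]
is a weight-preserving bijection.
\end{prop}

\begin{proof}
Since $J'\subseteq[1,\min(a,k-1)]$, both sets on the right are defined. Condition (2) of Definition~\ref{defn:conf} is the same for all three sets, and we consider only configurations that satisfy it.

Fix $T'$ and write $L_h=L_h(a,J',T')$. Every element of $J'$ is at most $t-1$, so \eqref{eq:bounds} gives
\begin{equation}\label{eq:flat}
 L_h=d+\max(h-a,0)\qquad\text{for }t-1\leq h\leq k .
\end{equation}
Let $U^-$ and $U^+$ be the sets of configurations occurring on the left with $T=T'$ and with $T=T'\cup\{t\}$, respectively. Let $V^\alpha$ and $V^\beta$ be the sets of configurations occurring with $T'$ in the two sets on the right. We have $U^+=\varnothing$ if $t=1$, and $V^\beta=\varnothing$ if $a=0$. Apart from these cases, \eqref{eq:bounds} shows that the four sets are defined by the following lower bounds on labels of size $h$, where $\chi$ denotes the truth value:
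\[
\begin{array}{ll@{\qquad\quad}ll}
 U^-:&L_h-\chi(h\geq t),&V^\alpha:&L_h-\chi(h\geq a+1),\\[2pt]
 U^+:&L_h+\chi(h\geq t-1),&V^\beta:&L_h+\chi(h\geq a).
\end{array}
\]

Since $t\leq a+1$, we have $U^+\subseteq V^\beta$ and $V^\alpha\subseteq U^-$. Rule (a) is the identity on $U^+$. By \eqref{eq:flat}, rule (c) is the identity on $V^\alpha$, and rule (b) applies exactly on $U^-\setminus V^\alpha$. It remains to prove that (b) is a bijection
\[
 U^-\setminus V^\alpha\longrightarrow V^\beta\setminus U^+ .
\]
If $t=a+1$, both sets are empty. So let $t\leq a$.

Suppose that (b) shrinks $\pcl i{d-1}$. The particles of $R'$ of size $h\geq i$ have labels at least $L_h+1$. Those of size $h<i$ have labels at least $L_h$, by the minimality of $i$. Condition (2) persists, since labels of size $k$ change by $2$. As $i\leq a$, we conclude that $R'\in V^\beta$. Furthermore $R'$ contains $\pcl{i-1}d$, so $R'\notin U^+$. (If $i=1$, then $t=1$ and $d=0$, and this particle is the dummy.) Finally, $i-1$ is the largest $h\in[t-1,a-1]$ for which $R'$ contains $\pcl hd$. Hence $R'$ determines $i$, and therefore $R$.

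Conversely, let $R'\in V^\beta\setminus U^+$. Then $R'$ contains $\pcl hd$ for some $h\in[t-1,a-1]$. For $t\geq2$ this follows by comparing the two lower bounds, and for $t=1$ we may take the dummy. Choose $h$ as large as possible, and put $i=h+1$. Every particle of size $g\geq i$ has label at least $L_g+1$: for $g<a$ by the choice of $h$, and for $g\geq a$ because $R'\in V^\beta$. Subtract $2$ from these labels, and replace one copy of $\pcl hd$ by $\pcl i{d-1}$. Call the result $R$.

This configuration satisfies the lower bounds for $U^-$, and $i$ is the least size in $[t,a]$ at which the label $d-1$ occurs. Condition (2) needs checking only for the new particle, and only when $i=k$. In that case $a=k$, so $k\in E$ because $\sigma$ is reduced. Since $d\equiv|J|-1\pmod 2$, we get $(d-1)+k+|J|\equiv k$, as required. Thus $R\in U^-\setminus V^\alpha$, and (b) sends $R$ to $R'$.
\end{proof}

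\subsection{Proof of the Main Theorem}

We extend the exchange to $J=\varnothing$. Here $T$ is empty and all labels are nonnegative. Subtracting $1$ from every label is a bijection from $\cC(\sigma,\varnothing)$ to $\cC(\sigma,\{1\})$. Following it by Proposition~\ref{prop:exchange} gives a bijection
\begin{equation}\label{eq:empty}
 \cC(\sigma,\varnothing)\longrightarrow\cC(\sigma\alpha,\varnothing)\sqcup\cC(\sigma\beta,\varnothing)
\end{equation}
that lowers the weight by $s_1$, the number of particles.

\begin{defn}
Let $(T,R)\in\cC(\sigma,J)$. Apply Proposition~\ref{prop:exchange} until $J$ is exhausted, and apply \eqref{eq:empty} from then on. The infinite word formed by the successive letters is the \emph{code} of $(T,R)$.
\end{defn}

\begin{thm}\label{thm:code}
Taking codes is a bijection from $\cC(\sigma,J)$ to $\cW(\sigma)$. If $(T,R)$ has code $w$, then $\wt(R)=\maj_{|J|}(w)$.
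\end{thm}

\begin{proof}
Put $j=|J|$. After $j$ steps the weight is nonnegative, and it decreases strictly until the configuration is empty. The empty configuration is fixed by \eqref{eq:empty}, with letter $\alpha$. So the code has finitely many letters $\beta$. It lies in $\cW(\sigma)$ because states with $a=-1$ carry no configurations. Now let $w\in\cW(\sigma)$, and take any $n\geq j$ beyond the last letter $\beta$ of $w$. The empty configuration lies in $\cC(\sigma\omega_1\cdots\omega_n,\varnothing)$, and undoing $n$ steps produces an element with code $w$. Every element with code $w$ arises in this way for all large $n$, so there is exactly one.

For the weight, suppose first that $J=\varnothing$. The letter of $R$ is $\beta$ if and only if some particle other than the dummy has label $0$. Suppose that this holds, and let $i$ be the least size of such a particle. If $i\geq2$, then $R'$ contains $\pcl{i-1}0$. In this case the next letter is $\beta$ and $s_1$ is unchanged. If $i=1$, then one particle disappears and all remaining labels are positive, so the next letter is $\alpha$. A step with letter $\alpha$ leaves $s_1$ unchanged.

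Thus $s_1$ drops by $1$ exactly at the descents of $w$, and after $u$ steps it equals $\#\{n\in\Des(w):n>u\}$. Summing over $u\geq0$ gives $\wt(R)=\maj_0(w)$. For general $J$, the first $j$ steps preserve the weight, whence
\[
 \wt(R)=\maj_0(\omega_{j+1}\omega_{j+2}\cdots)=\maj_j(w).\qedhere
\]
\end{proof}

\begin{cor}[Theorem~\ref{thm:main}]\label{cor:main}
Let $\sigma$ be the state defining $X_a$. Sending $(T,R)$ to the partition $P$ with the same code is a bijection from $\cC(\sigma,J)$ to $X_a$, and $\wt(R)=\rho_{|J|}(P)$. Consequently $S^X_{a,J}=\sum_{P\in X_a}q^{\rho_{|J|}(P)}$.
\end{cor}

\begin{proof}
The first statement combines Theorem~\ref{thm:code} with Corollary~\ref{cor:words} and Lemma~\ref{lem:maj}. The second then follows from Lemma~\ref{lem:gf}.
\end{proof}

\begin{exmp}
In the setting of Example~\ref{exmp:intro}, take $T=\varnothing$ and $R=\pcl1{-1}\pcl2{-2}$, which has weight $4+1-3=2$. Two exchanges followed by two applications of \eqref{eq:empty} give
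\[
 \pcl1{-1}\pcl2{-2}\overset{\beta}{\longmapsto}
 \pcl1{-1}\pcl1{-1}\overset{\beta}{\longmapsto}
 \pcl11\overset{\alpha}{\longmapsto}
 \pcl10\overset{\beta}{\longmapsto}\varnothing .
\]
The partition with this code is $(4,1,1)$. Its images under $\partial$ are $(3,1)$, $(2)$, $(1)$, $\varnothing$, so $\rho_2=2$.
\end{exmp}

\subsection{Additional Remarks}\label{sec:remarks}

For $J=[1,j]$, the terms with $T=\varnothing$ make up the sum side of the non-binomial identity. They correspond to a simple subset of $X_a$. This gives an interpretation different from that of \cite{DJJ}, and places both kinds of identity in one model.

\begin{prop}
Let $J=[1,j]$ with $j\geq1$, and let $(T,R)$ correspond to $P$ under Corollary~\ref{cor:main}. Then $T=\varnothing$ if and only if $\mu(\partial^{j-1}P)=\mu(P)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:maj}, the second condition says that $\beta\alpha$ does not occur within the first $j$ letters of the code. These letters come from the exchanges at $t=j,\ldots,1$.

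Consider the exchange at some $t\geq2$, assuming that $T$ has no element less than $t$, so that $d=1-t$. If its letter is $\alpha$, then $t\notin T$. Suppose that its letter is $\beta$, and keep the notation of Proposition~\ref{prop:exchange}. The next exchange has parameters $a-1$, $t-1$ and $d+1$. Its letter is therefore $\alpha$ exactly when $R'$ contains no $\pcl hd$ with $t-1\leq h\leq a-1$. This means that $R'\in U^+$, or equivalently that $t\in T$. Hence $t\in T$ if and only if the exchanges at $t$ and $t-1$ produce $\beta\alpha$. Apply this to $t=\min T$ when $T\neq\varnothing$, and to every $t$ when $T=\varnothing$.
\end{proof}

The bijection preserves a second statistic. Give the particle $\pcl hx$ the \emph{reach} $x+2(s_1+\cdots+s_h)-h$, and let $\nu(R)$ be the greatest reach in $R$, the dummy included.

\begin{prop}\label{prop:finite}
If $(T,R)$ corresponds to $P$ under Corollary~\ref{cor:main}, then $\nu(R)$ is the least $N\geq0$ for which $\partial^{|J|+N}P=\varnothing$.
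\end{prop}

\begin{proof}
Shrinking $\pcl i{d-1}$ changes its reach by $2-2s_i\leq0$ and fixes all other reaches. If $s_i\geq2$, there is another particle of some size $h\geq i$, and its label is at least $d-1$ by \eqref{eq:flat}. Since $s_{i+1},\ldots,s_h\geq1$, its reach is at least that of $\pcl i{d-1}$. So every exchange preserves $\nu$.

When $J=\varnothing$, each particle other than the dummy has positive reach. Hence \eqref{eq:empty} lowers $\nu$ by exactly $1$ until the configuration is empty. This happens when no letter $\beta$ remains in the code, which is also when the partition becomes empty.
\end{proof}

We obtain polynomial versions of Theorem~\ref{thm:main} by bounding $\nu$. For $X=G$ and $N\geq0$, with $m_h$ and $L_h=L_h(a,J,T)$ as in \S\ref{sec:conf}, Proposition~\ref{prop:finite} gives
\[
 \sum_{\substack{P\in G_a\\ \partial^{j+N}P=\varnothing}}q^{\rho_j(P)}
 =\sum_{T\subseteq J\setminus\{1\}}\ \sum_{s_1\geq\cdots\geq s_k\geq0}\ \prod_{h=1}^k
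 q^{s_h^2+L_hm_h}\genfrac{[}{]}{0pt}{}{p_h+m_h}{m_h}_q,
\]
where $p_h=N+h-L_h-2(s_1+\cdots+s_h)$. Here the Gaussian coefficient counts multisets of $m_h$ integers in $[0,p_h]$ by their sum. In particular it equals $1$ whenever $m_h=0$.

The statistic $\rho_j$ can also be defined without recursion. Irving, Ko\v{s}ir and Mastnak \cite[Thm. 1]{IKM} show that the descents of the code of $P$ are the Jordan block sizes of a generic nilpotent matrix $A$ commuting with a nilpotent matrix of Jordan type $P$. By Lemma~\ref{lem:maj}, this gives $\rho_j(P)=\operatorname{rank}A^j$. The binomial identities therefore count the partitions of Gordon, Bressoud and Kur\c{s}ung\"oz by this rank, and the classical identities are the case $j=0$.

Finally, \cite{DJJ} also contains binomial identities of G\"ollnitz--Gordon type. They are not part of Stanton's problem, and we have not treated them.

\end{document}
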